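# Auctioning complementary goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller auctions units of a primary good, together with complements, to any number of buyers with multidimensional types. We give a condition on one-buyer menus under which an ascending auction is exactly optimal among all dominant-strategy mechanisms, including randomized ones. We verify it in two models. With perfect complements and correlated private values and ratios, the optimal auction ranks buyers by virtual values ironed across ratios. This holds under concave revenue, a bound on the correlation, and a condition on unit prices, and it covers the FedEx problem with many buyers. With an additive complement, we construct the optimal auction for uniform two-dimensional types and an arbitrary cost of the complement. This includes price–quality procurement with private fixed and marginal costs. In both models a Bayesian auction can earn strictly more, so no Bayesian optimality argument yields these results.

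## 1 Introduction

A scarce good is seldom useful alone. A cloud provider pairs each accelerator with memory and storage, in proportions that depend on the customer's workload. A carrier sells cargo space together with a delivery speed. An agency awards one contract and settles its quality at the same time.

In each case several agents compete for the scarce good. Each of them knows what it is worth to her and what she wants with it. Which auction maximizes expected profit?

Malik and Paramahamsa (2020) study one buyer and two perfect complements. They find simple optimal mechanisms when the monopoly price moves monotonically with the buyer's ratio. They leave open other distributions, more goods, and several buyers. The last question is an instance of a central problem in mechanism design: extending the auction of Myerson (1981) to multidimensional types. Myerson's method needs a virtual value for each type that does not depend on the competition. Such virtual values can fail to exist even when the second dimension is binary (Weinberg and Zhou, 2022).

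We show that under dominant strategies much less is needed. Let a clock announce a rising cost $c$ of the primary good. Show each buyer the menu that a monopolist with that cost would offer her, and call the reading at which she drops out her *score* $s$. Myerson's argument works if each menu remains optimal when the cost of serving a type is changed from $c$ to $s$. We prove that it suffices for the menu to remain optimal at the cost $(s+c)/2$ (Theorem 1). We then establish this *halfway property* in two models.

- **Perfect complements (Theorem 2).** Buyers have private, correlated values and ratios, and monopoly prices may rise and fall with the ratio. The score is the positive part of the isotonic regression of the virtual value across ratios. The result allows any number of buyers and, when each complement is either needed or not, any number of goods.
- **An additive complement (Theorem 3).** Buyers have independent uniform values for the good and for each unit of a complement, whose cost is arbitrary. The menus are explicit up to one scalar equation.

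Both auctions are deterministic, and each buyer's score is computed from her own distribution. Examples show that Bayesian auctions can do strictly better. They also show that concavity of revenue, which makes prices optimal for one FedEx buyer, does not make the ascending auction optimal for two.

### 1.1 Related Literature

Bulow and Roberts (1989) interpret Myerson's auction as maximizing marginal revenue. Alaei, Fu, Haghpanah and Hartline (2013) extend the marginal revenue mechanism to multidimensional buyers who compete for a service, and our ascending auction is a case of their mechanism. They prove Bayesian optimality under *revenue linearity* and obtain approximations otherwise. Haghpanah and Hartline (2015) construct virtual values for distributions under which a single price is optimal. Our contribution is exact dominant-strategy optimality where revenue linearity fails.

Fiat, Goldner, Karlin and Koutsoupias (2016) solve the FedEx problem, in which one buyer has a private value and deadline. Devanur, Haghpanah and Psomas (2020) treat private demands. Devanur, Goldner, Saxena, Schvartzman and Weinberg (2020) treat partially ordered services and show that prices are optimal under concave revenue. These papers, like Malik and Paramahamsa (2020), have one buyer. We borrow the replacement of an allocation by a step function from Lemma 3 of Malik and Paramahamsa; see also Pavlov (2011).

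Che (1993) solves price–quality procurement with one-dimensional types. Asker and Cantillon (2010) find the Bayesian optimum when fixed and marginal costs each take two values. Our one-buyer problem with an additive complement is a version of that in Rochet and Stole (2002), and we bound its profit by the integration by parts of Rochet and Choné (1998).

When several goods are each scarce, Yao (2017) finds dominant-strategy optima for two-point values. Yin (2026) separates the Bayesian and dominant-strategy optima for uniform values and reviews recent exact solutions. Jiang, Parkes and Wang (2026) compute numerical dual bounds on dominant-strategy revenue. To our knowledge, the halfway property and Theorems 2 and 3 are new.

## 2 The model

A seller has $r\ge1$ units of a primary good and faces $n$ buyers, each of whom can use one unit. A buyer who is served also receives a package $a$ of complements, which costs the seller $\Gamma(a)$. If her type is $\theta$ and she pays $p$, her utility is $u(\theta,a)-p$. If she is not served, it is $-p$. Everyone is risk neutral, and types are independent across buyers. All primitives may differ across buyers; we omit the index when discussing one of them.

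Theorem 1 needs no further structure. The other two theorems concern the following kinds of buyer.

**Perfect complements.** There are $d$ complements, $a\in[0,1]^d$, and $\Gamma=0$. A type consists of a value $v\in[0,1]$ and a vector of ratios $k\in K$, and
$$u=v\,h(k,a),\qquad h(k,a)=\min\Big\{1,\ \min_{j:k_j>0}a_j/k_j\Big\}.$$
The law of $k$ is $\mu$. Either $K$ is a finite subset of $[0,1]^d$ on which $\mu$ has full support, or $K=(0,1]$ and $\mu$ has a positive density. The conditional density $g(v|k)$ is positive and continuously differentiable in $v\in(0,1]$.

With $r=d=1$ this is the model of Malik and Paramahamsa with many buyers. Their primary good is divisible, but that changes nothing. A quantity $a_0$ of it, with $a_1$ of the complement, is equivalent to being served with probability $a_0$ and package $\min\{1,a_1/a_0\}$. Sets $K\subseteq\{0,1\}^d$ give all finite partial orders of services, and chains give the FedEx problem.

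**An additive complement.** The package is a quantity or quality $q$ in a compact set $Q\subset[0,\infty)$ containing $0$. The cost $\Gamma$ is continuous and nonnegative, with $\Gamma(0)=0$. The type $(v,t)$ is uniform on $[0,\bar v]\times[0,T]$, and
$$u=v+tq.$$

## 3 Optimal Mechanism

A mechanism maps reports measurably to a lottery over feasible allocations and to integrable payments. Let $x_i$ be the probability that buyer $i$ is served, so that $\sum_i x_i\le r$. Let $\pi_i$ be her expected payment less the expected cost of her package.

**Definition 1.** A mechanism is **incentive compatible (IC)** if truthful reporting maximizes each buyer's expected utility for every profile of the other reports. It is **individually rational (IR)** if this utility is always nonnegative. It is **optimal** if it maximizes $\mathbb E\sum_i\pi_i$ among IC and IR mechanisms.

### 3.1 Simple Mechanisms

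**Definition 2.** A **clock** for a buyer consists of a bounded score $s(\theta)\ge0$, whose law has no atoms in $(0,\infty)$, and menus $(M^c)_{c\ge0}$ of offers $(a,p)$. Each type has a designated best offer in $M^c$, whose utility $w^c(\theta)$ satisfies
$$w^c(\theta)\le0\ \text{ if } s(\theta)\le c,\qquad w^c(\theta)\ge0\ \text{ if } s(\theta)\ge c\text{ and }s(\theta)>0. \tag{1}$$

We also write $M^c$ for the one-buyer mechanism in which types with $s>c$ take their designated offers and the others get nothing.

**Definition 3.** Given a clock for each buyer, the **clock auction** serves the buyers with the $r$ highest positive scores, breaking ties by index. Let $c_i$ be the $r$th highest score among the buyers other than $i$, or $0$ if there are fewer than $r$ of them. A winner $i$ takes her designated offer in $M_i^{c_i}$. Losers pay nothing.

This is the outcome of an English auction in which $c$ rises until at most $r$ buyers remain.

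**Proposition 1.** *A clock auction is IC and IR.*

*Proof.* Fix the other reports. Every report of buyer $i$ yields nothing or an offer in $M_i^{c_i}$. A truthful winner has $s_i\ge c_i$ and $s_i>0$, and a truthful loser has $s_i\le c_i$. By (1), truthful reporting yields $\max\{w_i^{c_i},0\}$. ∎

### 3.2 Main Results

**Definition 4.** A clock has the **halfway property** if, for every $c\ge0$, the mechanism $M^c$ maximizes
$$\mathbb E\Big[\pi(\theta)-\frac{s(\theta)+c}{2}\,x(\theta)\Big] \tag{H}$$
among all IC and IR one-buyer mechanisms.

**Theorem 1.** *If every buyer's clock has the halfway property, then the clock auction is optimal, for every $n$ and $r$.*

We first apply this to perfect complements. Define
$$\bar G(v|k)=\int_v^1g(u|k)\,du,\qquad \phi(v,k)=v-\frac{\bar G(v|k)}{g(v|k)},\qquad \eta(v,k)=\frac{v\,\partial_vg(v|k)}{g(v|k)}.$$

**Definition 5.** A distribution satisfies **Condition C** if, for all $v,k,k'$,
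$$\eta(v,k')-\eta(v,k)\le2+\min\{\eta(v,k),0\}.$$

For $k=k'$ this says $\eta\ge-2$, which is concavity of the revenue $v\bar G(v|k)$. For $k\ne k'$ it limits the strength of the correlation, but not its direction. When densities are nondecreasing, it says that no likelihood ratio $g(v|k')/g(v|k)$ grows faster than $v^2$.

Order $K$ coordinatewise. For each $v>0$, let $\bar\phi(v,\cdot)$ be the nonincreasing function of $k$ closest to $\phi(v,\cdot)$ in $L^2(g(v|k)\mu(dk))$. When $K=(0,1]$, take its left-continuous version. Put $s(0,k)=0$ and
$$s(v,k)=\max\{\bar\phi(v,k),0\},\qquad \psi^c(k)=\sup\{v\in[0,1]:s(v,k)\le c\}. \tag{2}$$
The menu $M^c$ offers each package $k\in K$ at the price $\psi^c(k)$.

**Definition 6.** A distribution satisfies **Condition D** if $h(k,k')\psi^c(k)\le\psi^c(k')$ for all $c,k,k'$.

Thus a package that meets only part of a buyer's needs is not cheaper per unit of use.

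**Proposition 2.** *Under Condition C, Condition D holds in each of the following cases.*

1. *$K\subseteq\{0,1\}^d$.*
2. *$d=1$ and, for every $c\in(0,1)$, $\rho^c(k)/k$ is nonincreasing in $k>0$. Here $\rho^c(k)$ is the monopoly price at cost $c$, defined by $\phi(\rho^c(k),k)=c$.*

**Theorem 2.** *Under Conditions C and D, (2) defines a clock with the halfway property. Hence, for any number of such buyers, it is optimal to serve those with the $r$ highest positive ironed virtual values, give each winner her ratios $k_i$, and charge her $\psi_i^{c_i}(k_i)$.*

For FedEx and partially ordered services, Condition C is therefore the only hypothesis.

**Example 1.** Let $K=(0,1]$ and $g(v|k)=(\alpha(k)+1)v^{\alpha(k)}$, where $\alpha$ is differentiable, $0\le\alpha\le2$, and $k\alpha'(k)\le2$. Condition C holds because $\eta=\alpha$. The monopoly price solves $\rho-c=\int_\rho^1(u/\rho)^\alpha du$, so $\rho\ge1/2$. Since $\partial_v\phi\ge2$ at $\rho$, implicit differentiation gives
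$$0\le\partial\rho/\partial\alpha\le(\rho-c)(\ln2)/2\le\rho/2 .$$
So $\rho^c(k)/k$ is nonincreasing, and Theorem 2 applies. The choice $\alpha(k)=k$ is Example 3 of Malik and Paramahamsa. With $\alpha(k)=8k(1-k)$ the monopoly price rises and then falls, and neither of their theorems applies even with one buyer.

We turn to the additive complement. Rescaling money rescales $s$ and $c$ together and preserves the halfway property, so we take $\bar v=1$. Let
$$\sigma(z)=\max_{q\in Q}\{zq-\Gamma(q)\},$$
and let $q(z)$ be the least maximizer. Then $q$ is nondecreasing, $q(0)=0$, and $\sigma(z)=\int_0^zq$.

Fix $c\ge0$ and put $A=1-c$. For $e\in[0,A^+]$, let $B=((A^+)^2-e^2)/6$. For $\xi\ge0$, define $F_{A,e}=\min\{F^1,F^2\}$, where
$$F^1(\xi)=\begin{cases}\frac13\big(A+\xi+\sqrt{\xi^2+2A\xi+e^2}\big)&\text{if }A>0,\\[2pt] \frac23(A+\xi)&\text{if }A\le0,\end{cases}\qquad F^2(\xi)=\frac{A+\xi-B}{2}+\frac14 .$$
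Write $F'$ for the right derivative, which is at least $1/2$. Let $e(A)$ be the least $e$ for which
$$L(A,e):=\int_0^TF_{A,e}'(\sigma(z))\,dz\le T .$$
Set $F=F_{A,e(A)}$ and $t_0=T-L(A,e(A))$. Define $z^c(t)=0$ for $t\le t_0$, and otherwise by
$$t=t_0+\int_0^{z^c(t)}F'(\sigma(z))\,dz. \tag{3}$$
Finally, let $q^c(t)=q(z^c(t))$ and $m^c(t)=F(\sigma(z^c(t)))$. The menu is
$$M^c=\big\{\big(q^c(t),\ 1+tq^c(t)-m^c(t)\big):t\in[0,T]\big\}. \tag{4}$$
The score of $(v,t)$ is the $c$ that solves $m^c(t)=1-v$, or $0$ if $m^0(t)\le1-v$.

**Theorem 3.** *For every $Q$, $\Gamma$ and $T$, (4) defines a clock with the halfway property. Hence the clock auction is optimal for any number of buyers with additive complements.*

By Theorem 1, buyers of the two kinds may also compete in the same auction.

**Example 2.** Let $Q=[0,1]$, $\Gamma(q)=q^2/2$ and $T=1$. For $c\ge1$, quality $q$ costs $(1+2c+q+q^2)/3$, and $q^c(t)=(3t-1)^+/2$. For $c<1$ we have $L(A,0)=\infty$, so $t_0=0$. Also $F'>2/3$ on $[0,1/2]$. Hence $q^c(t)>(3t-1)^+/2$ for $0<t<1$.

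With two such buyers and one unit, a winner with score above $1$ thus receives a quality that depends on her rival's bid. Replace each winner's quality by its mean, conditional on her type and on winning. The interim utility of every report is unchanged, and expected cost falls strictly. So a Bayesian auction earns strictly more than the optimum in Theorem 3.

**Remark 1.** Theorem 3 also solves a procurement problem. A supplier has fixed cost $1-v$ and marginal cost $T-t$, and the procurer values quality at $1+Tq-\Gamma(q)$. Paying the supplier $1+Tq-p$ reproduces our payoffs.

### 3.3 Optimal Program

Theorem 1 reduces the auction problem to the one-buyer programs (H). We prove the reduction and then solve these programs. Omitted proofs are in the Appendix.

#### 3.3.1 Proof of Theorem 1

Let $(x,\pi)$ come from any IC and IR mechanism, and let $(x^*,\pi^*)$ come from the clock auction. Put $\lambda_i=(s_i+c_i)/2$.

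Fix $\theta_{-i}$. The first mechanism becomes an IC and IR mechanism for buyer $i$. The clock auction agrees almost surely with $M_i^{c_i}$, because positive scores have no atoms. Apply the halfway property, integrate over $\theta_{-i}$, and sum over $i$:
$$\mathbb E\sum_i(\pi_i-\pi_i^*)\le\mathbb E\sum_i\lambda_i(x_i-x_i^*).$$

At any profile, order the scores as $s_{(1)}\ge s_{(2)}\ge\cdots$, padding with zeros, and let $\bar\lambda=(s_{(r)}+s_{(r+1)})/2$. A winner has $s_i\ge s_{(r)}$ and $c_i=s_{(r+1)}$, so $\lambda_i\ge\bar\lambda$. A loser has $s_i\le s_{(r+1)}$ and $c_i=s_{(r)}$, so $\lambda_i\le\bar\lambda$. Therefore
$$\sum_i\lambda_i(x_i-x_i^*)\le\bar\lambda\sum_i(x_i-x_i^*)\le0 .$$
The last inequality holds because either $\sum_ix_i^*=r$ or $\bar\lambda=0$. ∎

#### 3.3.2 Proof of Theorem 2

We use two standard facts about isotonic regression (Robertson, Wright and Dykstra, 1988). Let $\phi_S(v)$ be the average of $\phi(v,\cdot)$ over $S\subseteq K$, with weights $g(v|k)\mu(dk)$.

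- **(I1)** For every lower set $\Lambda\subseteq K$, $\int_\Lambda(\phi-\bar\phi)g\,d\mu\le0$. Equality holds for $\Lambda=K$ and for $\Lambda=\{k:\bar\phi(v,k)>c\}$.
- **(I2)** For finite $K$, $\bar\phi(v,k)=\max_\Lambda\min_\Upsilon\phi_{\Lambda\cap\Upsilon}(v)$, over lower sets $\Lambda$ and upper sets $\Upsilon$ that contain $k$. For $K=(0,1]$, $\bar\phi(v,k)=\inf_{a<k}\sup_{b\ge k}\phi_{(a,b]}(v)$.

By (I1), $\mathbb E|\bar\phi|\le\mathbb E|\phi|<\infty$. Let $\eta^*(v)=\sup_k\eta(v,k)$.

**Lemma 1.** *Under Condition C, $s(\cdot,k)$ is locally Lipschitz on $(0,1]$, with $0\le s\le v$ and $s(1,k)=1$. For almost every $v$,*
$$2s/v\le\partial_vs\le2+(1-s/v)\,\eta^* .$$

**Lemma 2.** *Assume Condition C. Let $c\in[0,1]$ and $\lambda=(s+c)/2$. There is an integrable function $J(v,k)$, nondecreasing in $v$, such that*
$$g(\phi-\lambda)=J\ge g(\phi-\bar\phi)\ \text{ where } s>c,\qquad g(\phi-\lambda)\le J\le g(\phi-\bar\phi)\ \text{ where } s\le c .$$

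*The menus form a clock.* By Lemma 1, $s$ is continuous in $v$ and strictly increasing where it is positive. So positive scores have no atoms. Also, $s\le c$ implies $v\le\psi^c(k)$, while $s\ge c$ and $s>0$ imply $v\ge\psi^c(k)$. By Condition D, the offer $k'$ gives type $(v,k)$ at most $h(k,k')(v-\psi^c(k))$. Hence her own package is best if $v\ge\psi^c(k)$, and no offer gives positive utility if $v\le\psi^c(k)$. This proves (1). We designate her own package; types with $v<\psi^c(k)$ never buy, so for them only this upper bound matters.

*Incentive constraints.* Take an IC and IR one-buyer mechanism. Let $y(v,k)$ be the expectation of $h(k,a)$, counted as zero when the buyer is not served. Then $y\le x$. For each $k$, Myerson's envelope formula gives the utility
$$U(v,k)=U(0,k)+\int_0^vy(u,k)\,du .$$
Types with $v=0$ care only about payments, so $U(0,k)$ is a nonnegative constant. Thus $\mathbb E\pi\le\mathbb E[\phi y]$. Since $\lambda\ge0$, the objective (H) is at most $\mathbb E[(\phi-\lambda)y]$. Equality holds for $M^c$, which has $y=y^c:=\mathbf 1\{s>c\}$.

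If $k\le k'$, then $h(k,\cdot)\ge h(k',\cdot)$, so IC gives $U(1,k)\ge U(1,k')$. Therefore
$$\tilde y(v,k)=\mathbf 1\Big\{v>1-\int_0^1y(u,k)\,du\Big\}$$
is, for each $v$, the indicator of a lower set of ratios.

*The bound.* Let $c\le1$. Integrating against $dv\,d\mu$,
$$\iint g(\phi-\lambda)(y-y^c)\le\iint J(y-y^c)\le\iint J(\tilde y-y^c)\le\iint g(\phi-\bar\phi)(\tilde y-y^c)\le0 .$$
The first and third inequalities hold pointwise by Lemma 2. The second holds for each $k$, because $J$ is nondecreasing and $\tilde y$ places the mass of $y$ on the highest values. The last is (I1).

For $c>1$, the mechanism $M^c$ serves nobody. That is already optimal at $c=1$, and raising $c$ only raises the cost in (H). ∎

#### 3.3.3 Proof of Theorem 3

The main estimate is that a rise in $c$ lowers the utility of every type's best offer by at least one third of that rise.

**Lemma 3.** *The construction (3)–(4) is well defined and has the following properties.*

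1. *$z^c$ is Lipschitz, with $0\le(z^c)'\le2$, $z^c(0)=0$ and $z^c(T)=T$. If $t_0>0$, then $e(A)=0$.*
2. *$m^c(t)=m^c(0)+\int_0^tq^c$.*
3. *$m^c(t)$ is continuous in $c$, and $m^c(t)-m^{c'}(t)\ge(c'-c)/3$ for $0\le c<c'$.*

By part 2, $m^c$ is convex with subgradient $q^c$. So the offer indexed by $t$ is best for type $(v,t)$, and it gives utility $w^c=v-1+m^c(t)$. By part 3, the score is well defined and bounded, and (1) holds. Each positive level set of the score lies on a graph, so it is null.

Fix $c$ and drop the superscripts. We have $w^s=0$ when $s>0$, and $w^0\le0$ when $s=0$. Part 3 therefore gives
$$0<s-c\le3w\ \text{ if } w>0,\qquad 3w\le s-c\le0\ \text{ if } w\le0. \tag{5}$$

*A bound on profit.* In any IC and IR one-buyer mechanism, the utility $U$ is nonnegative, convex and Lipschitz. Almost everywhere, $U_v=x$ and $U_t$ is the expected quantity of the complement. Put $\kappa=2-z'\ge0$. Integrate by parts in $v$ and in $t$, using that $t-z(t)$ vanishes at $0$ and at $T$:
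$$\iint\big[\kappa(1-v)U_v+(t-z)U_t\big]=\iint U-\int_0^T\kappa(t)U(0,t)\,dt\le\iint U .$$
The payment is $vU_v+tU_t-U$, and $zq-\Gamma(q)\le\sigma(z)$ for every $q$. It follows that
$$\mathbb E\pi\le\mathbb E[\Phi x],\qquad\text{where }\ \Phi=v-\kappa(1-v)+\sigma(z). \tag{6}$$

The two branches of $F$ cross once, at $\xi^*=3/2+B-A>0$, where both equal $1$. The branch $F^1$ solves $\frac32F^2-(A+\xi)F+B=0$. By (3), $z'=1/F'(\sigma(z))$ for almost every $t>t_0$. Hence, for almost every such $t$, one of the following holds:
$$m<1,\qquad A+\sigma(z)=\gamma m,\qquad z'=3-\gamma,\qquad\text{where }\gamma=\tfrac32+B/m^2; \tag{7}$$
$$m>1,\qquad A+\sigma(z)=2m-\tfrac12+B,\qquad z'=2. \tag{8}$$
In (7), $\gamma=3/2$ when $B=0$.

Under $M^c$, the utility $U(0,t)$ is positive only if $m>1$, and then $\kappa=0$. Also, $q^c(t)$ attains $\sigma(z(t))$. So $M^c$ attains equality in (6).

*The sign of the objective.* We have $\Phi-c=A+\sigma(z)-(3-z')(1-v)$. There are four cases.

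- Under (7), $\Phi-c=\gamma w$, with $\gamma\ge3/2$.
- Under (8), $w>0$ and $\Phi-c\ge\frac32m-(1-v)\ge\frac32w$.
- If $t<t_0$ and $A>0$, then $e=0$ and $m=A/3$. So $\Phi-c=A-3(1-v)=3w$.
- If $t<t_0$ and $A\le0$, then $m=2A/3$ and $w\le0$. So $\Phi-c=A-3(1-v)\le\frac32w$.

In every case, $\Phi-c\ge\frac32w$ when $w>0$, and $\Phi-c\le\frac32w$ when $w\le0$. By (5), $\Phi-(s+c)/2$ is nonnegative where $s>c$ and nonpositive elsewhere. Thus $M^c$ maximizes $\mathbb E[(\Phi-(s+c)/2)x]$. By (6) and its equality case, $M^c$ maximizes (H). ∎

#### 3.3.4 On the sufficient conditions of Theorem 2

The next example shows that Theorem 2 is specific to dominant strategies. It also shows that concave revenue cannot replace Condition C.

**Example 3.** There are two identical buyers and one unit. Let $K=\{0,1\}$, $\mu(1)=1/10$, and
$$g(v|1)=1,\qquad g(v|0)=1-\beta+\beta(3-8v+6v^2),\qquad 0<\beta\le1 .$$
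Both revenue curves are strictly concave. The clock auction is the second-price auction with reserve $1/2$.

1. For $\beta=1/2$, Condition C holds and this auction is optimal. A Bayesian auction earns strictly more.
2. For $\beta=1$, a randomized IC and IR auction earns strictly more.

## 4 Concluding Remarks

Under dominant strategies, the bound on a buyer's payment may depend on her rivals' reports. The last winner and the first loser can then each account for half of the gap between their scores. This makes ascending auctions exactly optimal in models where they are not Bayesian optimal.

Three questions remain open. First, we do not know the weakest bound on correlation under which Theorem 2 holds, or the optimal auction when Condition D fails. Second, Theorem 3 uses uniform types, although the halfway property can be tested for any distribution. Third, our argument uses a single scarce good and does not cover complements that are themselves scarce.

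## A Appendix: Omitted Proofs

### A.1 Proof of Lemma 1

Fix $k_0\in K$. Condition C gives $-2\le\eta(v,k)\le\eta(v,k_0)+2$. Each $g(\cdot|k)$ integrates to one. So $g$, $\partial_vg$ and $\phi$ are bounded on compact subsets of $(0,1]$, uniformly in $k$.

Let $\mu(S)>0$. Then $\phi_S$ is the virtual value of the density proportional to $\int_Sg(v|k)\,d\mu$. Hence $\phi_S\le v$, $\phi_S(1)=1$, and
$$\phi_S'=2+(1-\phi_S/v)\eta_S,$$
where $\eta_S\in[-2,\eta^*]$ is a weighted average of $\eta(v,\cdot)$. It follows that $\phi_S^+$ satisfies both inequalities of the lemma almost everywhere. These functions are locally Lipschitz, uniformly in $S$.

The first inequality says that $s/v^2$ is nondecreasing. With $E(v)=\exp\int_1^v\eta^*(u)\,du/u$, the second says that $Es-\int_1^vE(2+\eta^*)$ is nonincreasing. Both properties survive pointwise suprema and infima. By (I2), they hold for $s$. ∎

### A.2 Proof of Lemma 2

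Fix $k$ and suppress it. Let $J_0=g(\phi-\lambda)=g(v-\lambda)-\bar G$.

*Values above $c$.* For $v\ge c$, both $1-s/v$ and $1-c/v$ lie in $[0,1]$. By Lemma 1 and Condition C, almost everywhere,
$$\frac{2J_0'}{g}=4+\Big(2-\frac{s+c}{v}\Big)\eta-s'\ \ge\ 2+\Big(1-\frac cv\Big)\eta-\Big(1-\frac sv\Big)(\eta^*-\eta)\ \ge\ 0 .$$
So $J_0$ is nondecreasing there.

*Values below $c$.* Let $Y=g(v-s)$, which lies in $[0,vg]$, and let $N=Y/2-\bar G$. Then
$$J_0(v)=N(v)-g(v)(c-v)/2 .$$
We claim that
$$J_0(v)\le N(u)\qquad\text{for }0<v\le u\le c. \tag{9}$$
Lemma 1 and $\eta^*-\eta\le2$ give $Y'(u)\ge-g(u)-2Y(u)/u$. For $Z(u)=Y(u)+2\int_v^ug$, this yields
$$Z'\ge g-2Y/u\ge-Y/u\ge-Z/u .$$
Hence $uZ(u)\ge vY(v)$, and
$$2N(u)-2N(v)=Z(u)-Y(v)\ge-Y(v)\frac{u-v}{u}\ge-g(v)(c-v).$$
This proves (9).

Define $J=J_0$ for $v\ge c$, and $J(v)=\min_{u\in[v,c]}N(u)$ for $v\le c$. The two definitions agree at $c$, so $J$ is nondecreasing. For $v\ge c$, the required inequalities follow from $J-g(\phi-\bar\phi)=g(\bar\phi-\lambda)$. For $v<c$, we have $s<c$, and (9) gives
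$$J_0\le J\le N\le Y-\bar G=g(\phi-s)\le g(\phi-\bar\phi).$$
These bounds also show that $J$ is integrable. ∎

### A.3 Proof of Proposition 2

Since $s$ is nonincreasing in $k$, the price $\psi^c$ is nondecreasing. In case 1, $h(k,k')=\mathbf 1\{k\le k'\}$, so there is nothing more to prove.

In case 2, we must show that $\psi^c(k')/k'\le\psi^c(k)/k$ for $0<k<k'$. It suffices to treat $c\in(0,1)$, since $\psi^0=\lim_{c\downarrow0}\psi^c$ and $\psi^c=1$ for $c\ge1$. The calculation in A.1 shows that $\phi(v,j)>c$ exactly when $v>\rho^c(j)$.

We may assume $\psi^c(k)<\psi^c(k')$. Choose $\psi^c(k)<v<v'<\psi^c(k')$ and $0<\varepsilon<k$. Consider the lower sets
$$\Lambda=\{j:\bar\phi(v,j)>c\}\subseteq\Lambda'=\{j:\bar\phi(v',j)>c\}.$$
We have $k\in\Lambda$ and $\bar\phi(v',k')<c$.

The set $\Lambda\cap(k-\varepsilon,1]$ has positive measure. By (I1), the integral of $g(\phi-\bar\phi)$ over it, at $v$, is nonnegative. So it contains some $j$ with $\phi(v,j)>c$, that is, $\rho^c(j)<v$.

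The set $(K\cap[0,k'])\setminus\Lambda'$ also has positive measure, by left continuity when $K$ is an interval. By (I1), the integral over it, at $v'$, is nonpositive. So it contains some $j'$ with $\rho^c(j')\ge v'$.

Since $j\in\Lambda'$ and $j'\notin\Lambda'$, we have $j<j'$. Therefore
$$\frac{v'}{k'}\le\frac{\rho^c(j')}{j'}\le\frac{\rho^c(j)}{j}<\frac{v}{k-\varepsilon}.$$
Let $\varepsilon\downarrow0$, $v\downarrow\psi^c(k)$ and $v'\uparrow\psi^c(k')$. ∎

### A.4 Proof of Lemma 3

*Step 1: the construction.* If $A\le0$, then $e=0$ and $L\le2T/3$. Now let $A>0$. For $\xi\ge\xi^*$ we have $F'=1/2$. For $\xi<\xi^*$,
$$F_{A,e}'(\xi)=\frac13\Big(1+\frac{A+\xi}{\sqrt{\xi^2+2A\xi+e^2}}\Big)\ge\frac23 .$$
This expression is strictly decreasing in $e$, and $\xi^*$ is decreasing in $e$. Moreover $\xi^*\ge1/2$, so $\sigma(z)=\xi^*$ for at most one $z$.

Hence $L$ is strictly decreasing in $e>0$. It is jointly continuous on $\{0<e\le A\le1\}$ by dominated convergence. By monotone convergence, $L(A,e)\uparrow L(A,0)\le\infty$ as $e\downarrow0$. Since $L(A,A)\le2T/3$, the number $e(A)$ exists and is less than $A$. If it is positive, then $L(A,e(A))=T$.

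The strict inequalities $L(A,e)>T$ for $0<e<e(A)$, and $L(A,e)<T$ for $e(A)<e<A$, persist under small changes in $A$. So $e(\cdot)$ is continuous for $A>0$. It is continuous at $0$ because $e(A)\le A^+$.

The right side of (3) is absolutely continuous in its upper limit, with derivative at least $1/2$. This gives part 1. Changing variables through (3), for $t>t_0$,
$$m^c(t)-m^c(t_0)=\int_0^{z^c(t)}F'(\sigma(z))\,q(z)\,dz=\int_{t_0}^tq^c .$$
On $[0,t_0]$, $m^c$ is constant and $q^c=0$. This gives part 2.

*Step 2: $e(A)$ is nondecreasing.* For fixed $e$, both branches of $F_{A,e}$ increase in $A$ at rate at least $1/3$. For $F^2$ the rate is $1/2-A^+/6$, and we use $A\le1$. For $A>0$ we have $F_{A,e}(0)=(A+e)/3$. So $F_{A,e}(\xi)-F_{A,e}(0)$ is nondecreasing in $A>0$.

Let $z_0$ be the largest zero of $\sigma$ in $[0,T]$. For $b>0$, let
$$\zeta_b=\sup\{z\in(z_0,T]:q(z)<1/b\},$$
with $\zeta_b=z_0$ if this set is empty. For $z>z_0$ we have $q(z)>0$, and so $1=q(z)\int_0^\infty\mathbf 1\{q(z)<1/b\}\,db$. For $e>0$, Tonelli's theorem gives
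$$L(A,e)=\frac{z_0}{3}\Big(1+\frac Ae\Big)+\int_0^\infty\big[F_{A,e}(\sigma(\zeta_b))-F_{A,e}(0)\big]\,db .$$
Thus $L$ is nondecreasing in $A$, and so is $e(A)$.

Both branches of $F_{A,e}$ are nondecreasing in $e$. It follows that $F_{A,e(A)}(\xi)$ increases in $A$ at rate at least $1/3$ on each side of $A=0$. It is jointly continuous in $(A,\xi)$, including at $A=0$, so the same bound holds on all of $(-\infty,1]$.

*Step 3: comparing menus.* Fix $c<c'$ and let $\Delta=m^c-m^{c'}$. The continuous functions $z^c$ and $z^{c'}$ agree at $0$ and at $T$. On each maximal open interval where they differ, their difference has one sign. By part 2 and the monotonicity of $q$, $\Delta$ is monotone on that interval.

So every value of $\Delta$ lies between two values taken at points where $z^c=z^{c'}$. At such a point, with $\xi=\sigma(z^c(t))$,
$$\Delta(t)=F_{1-c,\,e(1-c)}(\xi)-F_{1-c',\,e(1-c')}(\xi).$$
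By Step 2, this is at least $(c'-c)/3$. It also tends to zero, uniformly in $\xi\in[0,\sigma(T)]$, as either cost approaches the other. This gives part 3. ∎

### A.5 Proof of Example 3

Direct calculation gives $\phi(v,1)=2v-1$ and
$$g(v|0)\phi(v,0)=(1-\beta)(2v-1)+\beta(2v-1)^3,$$
$$\phi(v,1)-\phi(v,0)=\frac{2\beta(2v-1)(1-v)^2}{g(v|0)} .$$
Thus $g\phi$ is strictly increasing for both ratios. The score is zero for $v\le1/2$. Above $1/2$ the two ratios are pooled, and their common score is increasing. So the clock auction is the second-price auction with reserve $1/2$.

In both parts below, winners receive their reported ratios and pay according to Myerson's formula. A type with $k=1$ gains nothing from reporting $k=0$. It therefore suffices to check that winning probabilities are nondecreasing in $v$ and that $U(v,0)\ge U(v,1)$. We do this at the interim stage in part 1, and for each rival type in part 2.

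*Part 1.* Here $g(v|0)=2-4v+3v^2$, so $-1\le\eta(v,0)\le2$, while $\eta(v,1)=0$. Condition C follows.

Let $f_k=\mu(k)g(\cdot|k)$ and $f=f_0+f_1$. The function
$$\omega=f_0f_1\big(\phi(\cdot,1)-\phi(\cdot,0)\big)/f$$
is strictly increasing on some interval $I=[1/2,1/2+\delta]$. So there is a smooth function $b$, supported in the interior of $I$, nonpositive on its left half and nonnegative on its right half, with
$$\int bf<0<\int bf\omega .$$
When $(v,0)$ meets $(v',1)$, rank the former first exactly when $v>v'+\varepsilon b(v')$. Keep the rest of the auction unchanged.

For small $\varepsilon>0$, the interim winning probabilities $X_0$ and $X_1$ remain nondecreasing. They change by $-\varepsilon bf_1+O(\varepsilon^2)$ and $\varepsilon bf_0+O(\varepsilon^2)$, respectively. The difference $X_0-X_1$ is nonnegative on the left half of $I$, nonpositive on the right half, and zero elsewhere. Its integral is $-\varepsilon\int bf+O(\varepsilon^2)>0$. So $U(v,0)\ge U(v,1)$ for every $v$. Revenue per buyer rises by $\varepsilon\int bf\omega+O(\varepsilon^2)>0$.

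*Part 2.* Write $v_i=1/2+\delta u_i$. Change the allocation only when both $u_i$ lie in $(0,1]$.

- If both buyers have $k=0$, toss a fair coin.
- If their ratios differ, the buyer with $k=1$ wins when her $u$ exceeds $1/2$. Otherwise her rival wins.
- If both have $k=1$, the higher value wins, unless both $u_i$ exceed $1/2$. In that case nobody wins.

Fix a rival with $u'\in(0,1]$ and measure thresholds in units of $u$. If the rival has $k=0$, then ratio $0$ faces thresholds $0$ and $1$ with equal probability, and ratio $1$ faces the threshold $1/2$. If the rival has $k=1$ and $u'\le1/2$, the thresholds for ratios $0$ and $1$ are $0$ and $u'$. If she has $k=1$ and $u'>1/2$, both thresholds are $1$. In each case $U(v,0)\ge U(v,1)$, so the auction is IC and IR.

In this region, $g(v|0)=1/2+O(\delta)$, $g(v|0)\phi(v,0)=O(\delta^3)$ and $\phi(v,1)=2\delta u$. Up to $O(\delta^4)$, expected virtual surplus changes by
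$$2\mu(0)\mu(1)\Big(\frac38-\frac13\Big)\delta^3-\frac{5}{12}\mu(1)^2\delta^3=\frac{\delta^3}{300}.$$
This is positive, so revenue rises for small $\delta$. ∎
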